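# Recovering the Koopman point spectrum from one trajectory in one limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Giannakis showed that the reproducing kernel Hilbert space (RKHS) norm needed to interpolate a Fourier function along an ergodic orbit stays bounded exactly when the frequency belongs to a Koopman eigenfunction in the RKHS. This test misses all other $L^2$ eigenfunctions, and it must be given the exact frequency. We remove both restrictions. With a fixed positive tolerance in the fit, the norm stays bounded exactly on the full $L^2$ point spectrum, and its successive minimizers locate every eigenfrequency with error $o(1/N)$ from $N$ samples. For Hölder continuous dynamics we then construct estimators, defined on the whole state space, that converge to every $L^2$ eigenfunction almost everywhere and in $L^2$. Only the limit $N\to\infty$ is taken. No mixing rate, knowledge of the invariant measure, or regularity of the eigenfunctions is used. Over all continuous systems, no Borel method improves the frequency error. Under generic continuous observation, an eigenfunction can be recovered if and only if it is continuous on a set of full measure.

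## 1. Introduction

Often the only available record of a dynamical system is one finite trajectory $x_0,\ldots,x_{N-1}$. When the dynamics preserves an ergodic measure, its quasiperiodic part is described by the eigenfunctions of the Koopman operator. These may be discontinuous everywhere, and their frequencies may be dense and embedded in a continuous spectrum. We ask whether all of them can nevertheless be recovered just by lengthening the record.

Many methods address this problem. Harmonic averaging [21] evaluates an eigenfunction of known frequency, but needs a trajectory through each evaluation point. Other methods use delay coordinates [12], spectral moments [18], compactification [14], autocovariance matrices [28], or residuals [10]. For general mixed-spectrum systems, the convergence theorems known to us first let $N\to\infty$ and then send at least one resolution parameter to its limit. Colbrook, Mezić and Stepanenko [9] showed that iterated limits are unavoidable for several Koopman spectral problems, and gave a two-limit method for eigenvalues. The methods of [5] avoid the quadrature limit, but concern the spectrum of the operator on an RKHS.

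Our starting point is the main theorem of Das and Giannakis [13, Theorem 1]. It states that the minimal RKHS norm of a function with values $e^{in\omega}$ at $x_n$ stays bounded if and only if $\omega$ is the frequency of an eigenfunction in the RKHS. Other eigenfunctions are reached in [13, Theorem 4] by a double limit, in sample size and then in spectral truncation. In both results, $\omega$ is fixed in advance.

In this work we replace interpolation by approximation within a fixed tolerance $\delta<1$. A function within distance $\delta$ of a normalized eigenfunction has a nonzero component along it. This is enough to detect the frequency, so $\delta$ need not tend to zero. The other components are then removed by averaging along a stored piece of orbit that starts near the evaluation point. The length of that average can be chosen from an observable distance, so no rate in the ergodic theorem is needed.

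## 2. Assumptions and statement of the main results

**Assumption 1.** $T$ is a homeomorphism of an infinite compact metric space $(X,d)$, and $\mu$ is an ergodic invariant Borel probability measure with support $X$.

This includes the sampled flows of [13], with $T=\Phi^{\Delta t}$. It implies that $\mu$ has no atoms and that periodic points form a null set. We write $x_n=T^nx_0$ and $\mu_N=N^{-1}\sum_{n<N}\delta_{x_n}$. Frequencies are measured per sampling step and lie in $\mathbb T=\mathbb R/2\pi\mathbb Z$. Differences of frequencies are represented in $[-\pi,\pi)$. Inner products are conjugate-linear in the first argument.

**The Koopman operator.** Let $Ug=g\circ T$ on $L^2(\mu)$, and let $\Lambda$ be the countable set of $\omega$ for which $e^{i\omega}$ is an eigenvalue. By ergodicity, eigenvalues are simple and eigenfunctions have constant modulus. For each $\omega\in\Lambda$, fix a Borel eigenfunction $\zeta_\omega$ with $|\zeta_\omega|\equiv1$, continuous if possible. Put $z_\omega=\zeta_\omega/\zeta_\omega(x_0)$.

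**Assumption 2.** $k:X\times X\to\mathbb R$ is a continuous, strictly positive-definite kernel, with complex RKHS $\mathcal H$. Whenever a tolerance $\delta>0$ is used below, $\mathcal H$ is also dense in $L^2(\mu)$.

A Gaussian kernel pulled back by a continuous injection $X\to\mathbb R^m$ has these properties. Density is also used in [13]. We state it separately because it does not follow from strict positive-definiteness in general [26].

**Fitting with a tolerance.** Let $f_\theta(x_n)=e^{in\theta}$. For $0\le\delta<1$, define
$$
w_N^\delta(\theta)=\min\{\|h\|_{\mathcal H}^2:\ \|h-f_\theta\|_{\mu_N}\le\delta\},\qquad
w^\delta(\omega)=\min\{\|h\|_{\mathcal H}^2:\ \|h-z_\omega\|_{\mu}\le\delta\}.
$$
We set $w^\delta(\omega)=\infty$ if $\omega\notin\Lambda$ or no $h$ is feasible. The feasible sets are closed and convex and exclude $0$. Hence the minimizers $h^\delta_{N,\theta}$ and $h^\delta_\omega$ are unique and nonzero. The first minimum is a finite convex function of the data vector in $\mathbb C^N$, so it is continuous in $\theta$.

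The functional of [13] is $w_N^0$. The set $\Lambda^\delta=\{\omega:w^\delta(\omega)<\infty\}$ is given by
$$
\Lambda^0=\{\omega\in\Lambda:z_\omega\in\mathcal H\},\qquad \Lambda^\delta=\Lambda\quad(0<\delta<1).
$$

**Theorem 1.** *Under Assumptions 1 and 2, the following hold for $\mu$-a.e. $x_0$ and every $\delta\in[0,1)$.*

*(i) For every $\omega\in\mathbb T$, $w_N^\delta(\omega)\to w^\delta(\omega)$. If the limit is finite, then $h^\delta_{N,\omega}\to h^\delta_\omega$ in $\mathcal H$. In particular, for $\delta>0$ the sequence $w_N^\delta(\omega)$ is bounded if and only if $\omega\in\Lambda$.*

*(ii) For every $R<\infty$, the set $\{w^\delta\le R\}$ is finite. For all large $N$, every $\theta$ with $w_N^\delta(\theta)\le R$ lies within $3/(N\sqrt{1-\delta^2})$ of that set.*

*(iii) Suppose that $\omega\in\Lambda$ and $N(\theta_N-\omega)\to u\in\mathbb R$. Put $s=\sin^2(u/2)/(u/2)^2$, with $s=1$ at $u=0$. Then*
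$$
\lim_{N\to\infty}w_N^\delta(\theta_N)=
\begin{cases}
s\,w^{\delta'}(\omega),\quad \delta'=\sqrt{1-(1-\delta^2)/s},& s>1-\delta^2,\\
\infty,& s<1-\delta^2.
\end{cases}
$$

*Remark.* Claim (i) with $\delta=0$ is the criterion of [13, Theorem 1]. Claim (iii) shows what happens on the grid $2\pi\mathbb Z/N$ used there for computation. Let $\theta_N$ be the grid point nearest to $\omega\in\Lambda$. Then $w_N^0(\theta_N)$ diverges along any sequence of $N$ for which $N\omega$ stays away from $2\pi\mathbb Z$, even if $z_\omega\in\mathcal H$. If $\delta^2>1-4/\pi^2$, then $w_N^\delta(\theta_N)$ stays bounded.

**Finding the frequencies.** Fix $\delta$. Let $W_1\le W_2\le\cdots$ be the values of $w^\delta$ on $\Lambda^\delta$, with multiplicity, and set $W_j=\infty$ for $j>|\Lambda^\delta|$. Successively, let $\theta_{N,j}$ be any minimizer of $w_N^\delta$ on
$$
\{\theta:\ |\theta-\theta_{N,i}|\ge N^{-1/2}\text{ for all }i<j\}.
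$$
For each $j$, this set is nonempty when $N$ is large. Put $h_{N,j}=h^\delta_{N,\theta_{N,j}}$.

**Theorem 2.** *Under Assumptions 1 and 2, the following hold for $\mu$-a.e. $x_0$, every $\delta\in[0,1)$ and every $j$.*

*(i) $w_N^\delta(\theta_{N,j})\to W_j$.*

*(ii) If $W_j<\infty$, let $\omega_{N,j}$ be a point of $\{w^\delta=W_j\}$ nearest to $\theta_{N,j}$. Then $\omega_{N,1},\ldots,\omega_{N,j}$ are distinct for large $N$, and*
$$
N|\theta_{N,j}-\omega_{N,j}|\to0,\qquad \|h_{N,j}-h^\delta_{\omega_{N,j}}\|_{\mathcal H}\to0 .
$$

Thus the list recovers each element of $\Lambda^\delta$ exactly once. The dependence of $\omega_{N,j}$ on $N$ only reflects the order of ties, such as $\pm\omega$. With $\delta=0$, every eigenfunction in $\mathcal H$ is recovered in RKHS norm without knowledge of its frequency.

**Finding the eigenfunctions.** A *horizon* for $T$ is a nonincreasing function $M:(0,\infty)\to\mathbb N$ such that, as $r\to0$,
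$$
M(r)\to\infty,\qquad \sup\{d(T^lx,T^ly):\ d(x,y)\le r,\ 0\le l<M(r)\}\to0. \tag{1}
$$
Any modulus of continuity for $T$ yields a horizon by a diagonal argument.

For $x\in X$ and $N\ge3$, let $n(x)$ be the least index in $[N/3,2N/3)$ that minimizes $d(x,x_n)$. Put
$$
r_N(x)=d(x,x_{n(x)})+1/N,\qquad M_N(x)=\min\{M(r_N(x)),\lfloor N/3\rfloor\},
$$
and define
$$
z_{N,j}(x)=\operatorname{sgn}\sum_{l=0}^{M_N(x)-1}e^{-il\theta_{N,j}}\,h_{N,j}(x_{n(x)+l}). \tag{2}
$$
Here $\operatorname{sgn}a=a/|a|$ and $\operatorname{sgn}0=1$. This formula uses only the point $x$ and the stored trajectory.

**Theorem 3.** *Let Assumptions 1 and 2 hold, and let $0<\delta<1$.*

*(i) If $M$ is a horizon for $T$, then for $\mu$-a.e. $x_0$ and every $j\le|\Lambda|$,*
$$
z_{N,j}-z_{\omega_{N,j}}\to0\quad\text{$\mu$-a.e. and in }L^p(\mu),\quad 1\le p<\infty .
$$

*(ii) The single function $M_*(r)=\lceil\log\log\log(16+1/r)\rceil$ is a horizon for every Hölder continuous $T$.*

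One procedure, say with $\delta=1/2$ and $M=M_*$, therefore recovers every eigenpair of every Hölder system. It needs neither the Hölder exponent nor the constant. This covers all smooth flows satisfying Assumption 1. The same averaging also applies to the continuous spectrum.

**Corollary 4.** *Let Assumption 1 hold, let $T$, $T^{-1}$ and $g:X\to\mathbb C$ be Hölder continuous, and take $M=M_*$. Write $U=\int e^{i\theta}dE(\theta)$. Let $I$ be an arc with endpoints outside $\Lambda$, and put $c_l=\frac1{2\pi}\int_Ie^{-il\theta}d\theta$. Then, for $\mu$-a.e. $x_0$,*
$$
\sum_{|l|<M_N(x)}c_l\,g(x_{n(x)+l})\to(E(I)g)(x)\quad\text{$\mu$-a.e. and in }L^2(\mu).
$$

**Optimality.** Suppose now that the system is seen through an observation map $F\in C(X,\mathbb R^m)$. This space carries the uniform norm. If $X$ has finite covering dimension and $m\ge2\dim X+1$, then the injective maps are comeagre [16, Chapter V]. For injective $F$, the observed system on $F(X)$ again satisfies Assumption 1.

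The next result shows that the error $o(1/N)$ in Theorem 2 cannot be replaced by any fixed faster rate.

**Theorem 5.** *Let $0<a_N\to0$, and let $\Theta_{N,j}:(\mathbb R^3)^N\to\mathbb T$ be Borel maps. There are an ergodic rotation $Tx=x+\alpha$ of $\mathbb T$ and an injective $F\in C(\mathbb T,\mathbb R^3)$ such that, for every $J$,*
$$
\liminf_{N\to\infty}\ \mu\Big\{x_0:\ \min_{j\le J}\big|\Theta_{N,j}(F(x_0),\ldots,F(x_{N-1}))-\alpha\big|\le a_N/N\Big\}=0 .
$$

For eigenfunctions, a *scheme* is any sequence of Borel maps $\Gamma_N:(\mathbb R^m)^{N+1}\to\mathbb C$. It may depend on $T$, $\mu$ and $\omega$, but not on $F$. Put
$$
F^{[N]}(x_0,x)=(F(x_0),\ldots,F(x_{N-1}),F(x)),\qquad \rho(a,b)=\min\{1,|a-b|\}.
$$
The scheme *recovers $\zeta_\omega$ through $F$* if
$$
e_N(F):=\int\min_{|c|=1}\int\rho\big(\Gamma_N(F^{[N]}(x_0,x)),\,c\,\zeta_\omega(x)\big)\,d\mu(x)\,d\mu(x_0)\to0 .
$$
This asks only for convergence in measure, up to a phase.

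**Theorem 6.** *Let Assumption 1 hold, with $m\ge2\dim X+1$, and let $\omega\in\Lambda$. The following are equivalent.*

*(i) The restriction of $\zeta_\omega$ to some set of full measure is continuous.*

*(ii) Some scheme recovers $\zeta_\omega$ through every injective $F\in C(X,\mathbb R^m)$.*

*(iii) Some scheme recovers $\zeta_\omega$ through a nonmeagre set of $F\in C(X,\mathbb R^m)$.*

*Remark.* Section 8 gives a map and a flow for which (i) fails. So continuity of the observed dynamics, without a known horizon, does not suffice for any method. It also follows that the double limit in [13, Theorem 4(ii)] cannot be collapsed under the hypotheses of that paper, by any Borel rule for choosing the truncation. In particular, the untruncated interpolants need not converge in $L^2(\mu)$ to the eigenfunction.

**Relation to earlier work.** Detection of eigenvalues by Fourier averages along one orbit goes back to Wiener and Wintner; see [4, 19] for recent treatments. We use Bourgain's uniform version [6]. The error $o(1/N)$ is classical for periodogram estimates of a sinusoid in noise [15], and our localization argument is of the same kind. Fitting within a tolerance is Morozov's discrepancy principle [22]. Formula (2) combines harmonic averaging with Lorenz's method of analogs [20].

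A known modulus of continuity is also central in [9], where it allows the spectrum to be computed as a set in one limit. Our results are consistent with the lower bounds there, because they do not decide in one limit whether the list of eigenvalues ends. Adams and Nobel [2] reconstruct a measurable transformation from one orbit, assuming known density bounds relative to a known reference measure.

Theorems 5 and 6 follow the tradition of impossibility results for ergodic processes [1, 24]; see [27] for a recent one of category type. The idea of hiding a modification in an almost invariant set comes from that tradition. Lemma 10 adapts Mycielski's genericity argument [23].

**Outline of the paper.** Section 3 collects three lemmas. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6, and the optimality results in Section 7. Section 8 discusses computation and an example.

## 3. Results from ergodic theory and RKHS theory

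We use the uniform Wiener–Wintner theorem [6], [3, Chapter 2]: if $g\in L^2(\mu)$ is orthogonal to all eigenfunctions, then $\sup_\theta|\langle g,f_\theta\rangle_{\mu_N}|\to0$ for a.e. $x_0$.

Put $D(u)=\int_0^1e^{iut}dt$. Then $|D(u)|^2$ is the number $s$ of Theorem 1, and $s<1$ unless $u=0$.

**Lemma 7.** *For a.e. $x_0$, the $x_n$ are distinct, $\mu_N\to\mu$ weakly, and $z_\omega(x_n)=e^{in\omega}$ for all $\omega\in\Lambda$ and all $n$. Moreover, for every $g\in C(X)$ and all frequencies $\theta_N$ indexed by an infinite set of $N$:*

*(i) if $N(\theta_N-\omega)\to u$ with $\omega\in\Lambda$, then $\langle g,f_{\theta_N}\rangle_{\mu_N}\to\langle g,D(u)z_\omega\rangle_\mu$;*

*(ii) if $N|\theta_N-\omega|\to\infty$ for every $\omega\in\Lambda$, then $\langle g,f_{\theta_N}\rangle_{\mu_N}\to0$.*

*Proof.* The first statement follows from aperiodicity, Birkhoff's theorem and the countability of $\Lambda$. The inner products are bounded by $\|g\|_\infty$, so it suffices to treat a countable dense set of $g$.

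Exhaust $\Lambda$ by finite sets $\Lambda_J$, and write
$$
g=g_c+\sum_{\omega\in\Lambda_J}\langle\zeta_\omega,g\rangle_\mu\zeta_\omega+g_J .
$$
Here $g_c$ is orthogonal to all eigenfunctions and $\|g_J\|_\mu\to0$. Apply the uniform Wiener–Wintner theorem to $g_c$ and Birkhoff's theorem to each $|g_J|$. Outside one null set we obtain, for every $J$,
$$
\limsup_{N\to\infty}\ \sup_\theta\Big|\langle g,f_\theta\rangle_{\mu_N}-\sum_{\omega\in\Lambda_J}\langle g,z_\omega\rangle_\mu D_N(\theta-\omega)\Big|\le\|g_J\|_\mu ,
$$
where $D_N(t)=N^{-1}\sum_{n<N}e^{int}$. Now $D_N(t_N)\to D(u)$ when $Nt_N\to u$, and $|D_N(t)|\le\pi/(N|t|)$ for $|t|\le\pi$. Letting $J\to\infty$ proves both claims. ∎

Through Section 6, $x_0$ is a fixed point of this full-measure set.

**Lemma 8.** *For $\omega\in\Lambda^\delta$, the number $\langle z_\omega,h^\delta_\omega\rangle_\mu$ is real and at least $1-\delta$. Furthermore,*
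$$
\sum_{\omega\in\Lambda^\delta}\frac1{w^\delta(\omega)}\le\frac1{(1-\delta)^2}\int k(x,x)\,d\mu(x).
$$

*Proof.* Let $h=h^\delta_\omega$, and choose $|c|=1$ with $c\langle z_\omega,h\rangle_\mu\ge0$. Then $\|ch-z_\omega\|_\mu\le\|h-z_\omega\|_\mu$, so $ch$ is also a minimizer. Uniqueness gives $c=1$. The lower bound follows from $|\langle z_\omega,h-z_\omega\rangle_\mu|\le\delta$.

For an orthonormal basis $(\psi_i)$ of $\mathcal H$, the Cauchy–Schwarz inequality now gives
$$
(1-\delta)^2/w^\delta(\omega)\le\sum_i|\langle z_\omega,\psi_i\rangle_\mu|^2 .
$$
Sum over $\omega$, and use Bessel's inequality and $\sum_i|\psi_i(x)|^2=k(x,x)$. ∎

**Lemma 9.** *Suppose that $w_N^\delta(\theta_N)\to L<\infty$ along an infinite set of $N$, and put $h_N=h^\delta_{N,\theta_N}$. Along a subsequence, $N(\theta_N-\omega)\to u$ for some $\omega\in\Lambda$ and $u\in\mathbb R$, and $h_N$ converges weakly to some $h\in\mathcal H$. With $s=|D(u)|^2$,*
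$$
\|h-D(u)z_\omega\|_\mu^2+1-s\le\delta^2,\qquad\|h\|_{\mathcal H}^2\le L. \tag{3}
$$
*Moreover $L\ge w^\delta(\omega)$. If equality holds, then $u=0$ and $h_N\to h^\delta_\omega$ in $\mathcal H$ along this subsequence.*

*Proof.* Pass to a subsequence with $h_N\to h$ weakly, so that $\|h\|^2_{\mathcal H}\le L$. Weak convergence in $\mathcal H$ implies pointwise convergence. The bound
$$
|h_N(x)-h_N(y)|\le\|h_N\|_{\mathcal H}\|k(x,\cdot)-k(y,\cdot)\|_{\mathcal H}
$$
gives equicontinuity, so the convergence is uniform.

Either case (ii) of Lemma 7 applies, or case (i) applies along a further subsequence. Put $v=0$ or $v=D(u)z_\omega$, respectively. Passing to the limit in $\|h_N-f_{\theta_N}\|^2_{\mu_N}\le\delta^2$ gives
$$
\|h\|_\mu^2-2\operatorname{Re}\langle h,v\rangle_\mu+1\le\delta^2 .
$$
Since $\delta<1$, the case $v=0$ is impossible, and (3) follows.

Next, let $h'=\overline{D(u)}\,h$. Then
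$$
\|h'-z_\omega\|_\mu^2=s\|h\|_\mu^2-2\operatorname{Re}\langle h,v\rangle_\mu+1\le\delta^2 .
$$
Hence $0<w^\delta(\omega)\le s\|h\|^2_{\mathcal H}\le sL\le L$. If $L=w^\delta(\omega)$, then $s=1$, so $u=0$ and $h=h'=h^\delta_\omega$. In that case the norms converge too, which makes the convergence strong. ∎

## 4. Proof of Theorem 1

**Proof of Claim (ii).** Finiteness follows from Lemma 8. Suppose that for infinitely many $N$ some $\theta_N$ violates the second statement. Along a subsequence, Lemma 9 gives $\omega$ with $w^\delta(\omega)\le R$ and $N(\theta_N-\omega)\to u$. By (3), $1-\delta^2\le s$. Since $su^2\le4$, we get $|u|\le2/\sqrt{1-\delta^2}$, a contradiction.

**Proof of Claim (iii).** Let $L$ be a finite subsequential limit of $w_N^\delta(\theta_N)$. Lemma 9 applies, necessarily with the given $\omega$ and $u$. If $s<1-\delta^2$, then (3) is impossible, so the sequence diverges. If $s>1-\delta^2$, then (3) says that $\|h/D(u)-z_\omega\|_\mu\le\delta'$. Hence $L\ge s\,w^{\delta'}(\omega)$.

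For the upper bound, take $g\in\mathcal H$ with $\|g-z_\omega\|_\mu<\delta'$. Such $g$ exist by density. By Lemma 7,
$$
\|D(u)g-f_{\theta_N}\|^2_{\mu_N}\to s\|g-z_\omega\|_\mu^2+1-s<\delta^2 .
$$
Therefore $\limsup_N w_N^\delta(\theta_N)\le s\|g\|^2_{\mathcal H}$. Replace $g$ by $(1-t)h^{\delta'}_\omega+tg$ and let $t\downarrow0$.

**Proof of Claim (i).** Lemma 9 with $\theta_N=\omega$ gives $\liminf_N w_N^\delta(\omega)\ge w^\delta(\omega)$, including when the right side is infinite. Let $\omega\in\Lambda^\delta$. For $\delta>0$, the upper bound is Claim (iii) with $u=0$. For $\delta=0$, it holds because $z_\omega$ interpolates $f_\omega$. By the equality case of Lemma 9, every subsequence of $h^\delta_{N,\omega}$ has a further subsequence converging to $h^\delta_\omega$. So the whole sequence converges. ∎

## 5. Proof of Theorem 2

We use induction on $j$. If $W_{j-1}=\infty$, the result follows from $w_N^\delta(\theta_{N,j})\ge w_N^\delta(\theta_{N,j-1})$. Assume therefore that $W_i<\infty$ and both claims hold for all $i<j$.

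If $W_j<\infty$, the finite set $\{w^\delta\le W_j\}$ has at least $j$ elements. One of them differs from all $\omega_{N,i}$ with $i<j$. Since $\theta_{N,i}-\omega_{N,i}\to0$, that element is admissible in the definition of $\theta_{N,j}$ for large $N$. Theorem 1(i) then gives
$$
\limsup_N w_N^\delta(\theta_{N,j})\le W_j. \tag{4}
$$

Take any subsequence along which $w_N^\delta(\theta_{N,j})\to L<\infty$. Refine it so that the $\omega_{N,i}=\omega_i$, $i<j$, are constant, and so that Lemma 9 provides $\omega$ and $u$. We have $\omega\ne\omega_i$, since otherwise $|\theta_{N,j}-\theta_{N,i}|=O(1/N)$.

The $\omega_i$ are distinct and have the values $W_1,\ldots,W_{j-1}$. They therefore include every frequency with value less than $W_j$. It follows that $L\ge w^\delta(\omega)\ge W_j$. Together with (4), this proves Claim (i).

If $W_j<\infty$, then $L=w^\delta(\omega)=W_j$. Lemma 9 gives $u=0$ and $h_{N,j}\to h^\delta_\omega$, and eventually $\omega_{N,j}=\omega$. Thus every subsequence has a refinement along which Claim (ii) holds, which proves that claim. ∎

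## 6. Proofs of Theorem 3 and Corollary 4

For $g\in C(X)$, weak convergence of $\mu_N$ gives
$$
\frac1N\sum_{N/3\le n<2N/3}g(x_n)\to\frac13\int g\,d\mu .
$$
Since $\mu$ has full support, the middle third of the trajectory meets any given nonempty open set for all large $N$. By compactness,
$$
\sup_xr_N(x)\to0,\qquad\inf_xM_N(x)\to\infty. \tag{5}
$$

**Proof of Claim (i).** The sequence $\omega_{N,j}$ takes finitely many values, so we may restrict to those $N$ for which it equals a fixed $\omega$. Put $h=h^\delta_\omega$ and
$$
A_Q(x)=\frac1Q\sum_{l<Q}e^{-il\omega}h(T^lx).
$$
For a.e. $x$, we have $A_Q(x)=z_\omega(x)\,Q^{-1}\sum_{l<Q}(\overline{z_\omega}h)(T^lx)$. Birkhoff's theorem gives
$$
A_Q(x)\to\langle z_\omega,h\rangle_\mu\,z_\omega(x)\quad\text{as }Q\to\infty,\text{ for a.e. }x. \tag{6}
$$
Because this convergence is pointwise, (5) allows us to substitute $Q=M_N(x)$.

Let $\widehat A_N(x)$ be the sum in (2) divided by $M_N(x)$. Then
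$$
|\widehat A_N(x)-A_{M_N(x)}(x)|\le\|h_{N,j}-h\|_\infty+N|\theta_{N,j}-\omega|\,\|h\|_\infty+\max_{l<M_N(x)}|h(T^lx_{n(x)})-h(T^lx)| .
$$
The first two terms tend to zero by Theorem 2. The third tends to zero uniformly in $x$, by (1), (5) and uniform continuity of $h$.

Thus $\widehat A_N$ has the limit in (6), whose coefficient is positive by Lemma 8. Hence $z_{N,j}\to z_\omega$ a.e. Bounded convergence gives convergence in $L^p(\mu)$.

**Proof of Claim (ii).** Suppose $d(Tx,Ty)\le C\,d(x,y)^\kappa$. We may take $C\ge1$ and $0<\kappa<1$. Iterating gives
$$
d(T^lx,T^ly)\le C^{1/(1-\kappa)}d(x,y)^{\kappa^l}.
$$
For small $r$,
$$
\kappa^{M_*(r)}\log(1/r)\ge\kappa\,(\log\log(16+1/r))^{\log\kappa}\log(1/r)\ge\sqrt{\log(1/r)} .
$$
Consequently, for $d(x,y)\le r$ and $l<M_*(r)$,
$$
d(T^lx,T^ly)\le C^{1/(1-\kappa)}e^{-\sqrt{\log(1/r)}}. \tag{7}
$$
This proves (1). ∎

**Proof of Corollary 4.** Let $I=(a,b)$ and $S_Q=\sum_{|l|<Q}c_lU^lg$. The Fourier partial sums of $1_I$ are uniformly bounded, and they converge to $1_I$ off the endpoints. Since $E(\{a,b\})=0$, the spectral theorem gives $S_Q\to E(I)g$ in $L^2(\mu)$.

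For pointwise convergence we use the link between spectral measures and the ergodic Hilbert transform [8]. The theorem of Cotlar [11] (see also [7]) states the following. For any invertible probability-preserving map $S$ and any $\phi\in L^2$, the sums $\sum_{0<|l|<Q}\phi\circ S^l/l$ converge a.e., and the supremum of their moduli lies in $L^2$.

Apply this to $S(x,t)=(Tx,t-a)$ on $X\times\mathbb T$ with $\phi(x,t)=g(x)e^{it}$, and likewise with $b$. Since $c_l=(e^{-ila}-e^{-ilb})/(2\pi il)$ for $l\ne0$, the sums $S_Q$ converge a.e. and are dominated in $L^2$. By (5), $S_{M_N(x)}(x)\to(E(I)g)(x)$ a.e. and in $L^2$.

Finally, let $\beta$ be a Hölder exponent of $g$, and apply (7) to both $T$ and $T^{-1}$. The estimator differs from $S_{M_N(x)}(x)$ by at most a constant times $M_*(r)e^{-\beta\sqrt{\log(1/r)}}$, where $r=r_N(x)$. This tends to zero uniformly. ∎

## 7. Proofs of Theorems 5 and 6

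A Borel map between Polish spaces has a continuous restriction to some dense $G_\delta$ set [17, Theorem 8.38]. The next lemma uses this fact to transfer bounds from generic continuous observation maps to certain discontinuous ones. We write $\mathcal B(F_0,r)$ for an open ball in $C(X,\mathbb R^m)$.

**Lemma 10.** *Let Assumption 1 hold. For each $N$, let $\Gamma_N$ be a Borel map from $(\mathbb R^m)^{N+1}$ to a Polish space, with continuous restriction to a dense $G_\delta$ set $Z_N$.*

*(i) The set $\mathcal G$ of continuous $F$ such that $F^{[N]}\in Z_N$ holds $\mu\otimes\mu$-a.e., for every $N$, is comeagre.*

*(ii) Every Borel $F$ with $\sup|F-F_0|<r$ is the a.e. limit of a sequence in $\mathcal G\cap\mathcal B(F_0,r)$.*

*(iii) If $F_i\in\mathcal G$ and $F_i\to F$ a.e., then $\Gamma_N\circ F_i^{[N]}\to\Gamma_N\circ F^{[N]}$ a.e. on $\{F^{[N]}\in Z_N\}$.*

*Proof.* For (i), fix $N$, an open dense set $O\subset(\mathbb R^m)^{N+1}$, and $\epsilon>0$. It suffices to show that
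$$
\{F:\ (\mu\otimes\mu)\{F^{[N]}\in O\}>1-\epsilon\}
$$
is open and dense. It is open by Fatou's lemma.

For density, fix a continuous $F$ and $t>0$. The points $x_0,\ldots,x_{N-1},x$ are almost surely distinct, and each has law $\mu$. Take a fine finite Borel partition and shrink its cells by inner regularity. This gives disjoint nonempty compact sets $C_i$ such that $F$ varies by less than $t$ on each, and the $N+1$ points lie in $N+1$ different $C_i$ with probability greater than $1-\epsilon$.

Choose $v_i$ within $t$ of $F(C_i)$ so that every $(N+1)$-tuple of the $v_i$ with distinct indices lies in $O$. These are finitely many open dense conditions. By Tietze's theorem, some continuous map within $2t$ of $F$ equals $v_i$ on each $C_i$. This proves density.

For (ii), the theorems of Lusin and Tietze give continuous maps in $\mathcal B(F_0,r)$ converging to $F$ a.e. By (i), they can be perturbed into $\mathcal G$. For (iii), invariance of $\mu$ gives $F_i^{[N]}\to F^{[N]}$ a.e., and $\Gamma_N|Z_N$ is continuous. ∎

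We also use the strong form of Rokhlin's lemma [25]. Given a finite partition, a height $H$ and $0<t<1$, there is a set $B$, independent of the partition, such that $B,TB,\ldots,T^{H-1}B$ are disjoint and have total measure $t$.

**Proof of Theorem 5.** Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $y\in(\mathbb R^3)^N$, put
$$
\chi_{N,J}(y,\alpha)=\chi\Big(\frac N{a_N}\min_{j\le J}|\Theta_{N,j}(y)-\alpha|\Big).
$$
Let $p_{N,J}(\alpha,F)$ be its mean over $x_0$, with $y=(F(x_0+n\alpha))_{n<N}$.

Choose dense $G_\delta$ sets $Z_N'$ on which all the $\Theta_{N,j}$ have continuous restrictions. For irrational $\alpha/2\pi$, let $\mathcal G_\alpha$ be the set from Lemma 10 with $Z_N=Z_N'\times\mathbb R^3$. By Lemma 10(iii), $p_{N,J}(\alpha,\cdot)$ is continuous on $\mathcal G_\alpha$.

Suppose the theorem fails. For each such $\alpha$ and each injective $F$, some $J$ then satisfies $\liminf_Np_{N,J}(\alpha,F)>0$. By Baire's theorem and continuity, for each $\alpha$ there are $J$, $N_0$, a rational $\epsilon>0$, and a ball from a fixed countable base such that
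$$
p_{N,J}(\alpha,F)\ge\epsilon\quad\text{for all }N\ge N_0,\ F\in\mathcal G_\alpha\cap\mathcal B(F_0,r). \tag{8}
$$
There are countably many choices of these parameters. So one choice works for a set $\mathcal A$ of values of $\alpha$ that is dense in some arc.

Fix integers $L\ge4/\epsilon$ and $K>2J/\epsilon$. Choose $\gamma>0$ so that $|F_0(x)-F_0(x')|\le r/3$ when $|x-x'|\le2\gamma$. Partition $\mathbb T$ into $q$ equal arcs $Q_i$ of length at most $\gamma$, and pick $t_i\in Q_i$.

Take $N\ge N_0$ large, with $4a_N<\gamma/(2KL)$, and put $H=LN$. Choose $\alpha_1,\ldots,\alpha_K\in\mathcal A$ with mutual distances between $\gamma/(2KH)$ and $\gamma/H$. For $n<H$, choose $v_{i,n}$ within $r/3$ of $F_0(t_i+n\alpha_1)$ so that all the windows
$$
y_{i,n}=(v_{i,n},\ldots,v_{i,n+N-1}),\qquad0\le n\le H-N,
$$
lie in $Z_N'$. These are finitely many comeagre conditions.

For each $l\le K$, take a tower for the rotation by $\alpha_l$ with height $H$, measure $1-1/L$, and base $B_l$ independent of the arcs. Define $F_l=v_{i,n}$ on $(B_l\cap Q_i)+n\alpha_l$, and $F_l=F_0$ off the tower. Then $\sup|F_l-F_0|\le2r/3$.

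Outside a set of $x_0$ of measure at most $2/L$, the data produced by $F_l$ form one of the windows $y_{i,n}$. Each pair $(i,n)$ occurs with probability at most $1/(qH)$. By (8) and Lemma 10(ii), (iii),
$$
\epsilon\le\frac2L+\frac1{qH}\sum_{i,n}\chi_{N,J}(y_{i,n},\alpha_l).
$$
The $\alpha_l$ are more than $4a_N/N$ apart, so $\sum_l\chi_{N,J}(y,\alpha_l)\le J$ for every $y$. Summing over $l$ gives $K\epsilon/2\le J$, a contradiction. ∎

**Proof of Theorem 6.** Write $\zeta=\zeta_\omega$. Suppose (i) holds on a full-measure set $X_0$. Let $\Gamma_N(y_0,\ldots,y_{N-1},y)=e^{in\omega}$, where $n$ is the least index minimizing $|y_n-y|$.

Almost every forward orbit is dense, lies in $X_0$, and satisfies $\zeta(x_n)=e^{in\omega}\zeta(x_0)$. An injective $F$ is a homeomorphism onto its image, so the selected points converge to $x$. For $x\in X_0$, the output therefore tends to $\zeta(x)/\zeta(x_0)$. This proves (ii). Since injective maps are comeagre, (ii) implies (iii).

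It remains to rule out that (iii) holds while (i) fails. Suppose this is the case.

*Step 1: a set on which $\zeta$ oscillates.* Let $\operatorname{osc}(x)$ be the infimum, over open $V\ni x$, of the diameter of the essential range of $\zeta$ on $V$. This function is upper semicontinuous.

Fix a countable base of $X$. For $x$ in a full-measure set $X_1$, the value $\zeta(x)$ belongs to the essential range on every basic neighborhood of $x$. Hence $\zeta|X_1$ is continuous wherever $\operatorname{osc}$ vanishes. Since (i) fails, there is $\eta\in(0,1)$ such that $B=\{\operatorname{osc}>4\eta\}$ has measure $\beta>0$. Put $\epsilon=\eta\beta/64$.

*Step 2: a uniform error bound.* By Lemma 10(iii), each $e_N$ is continuous on $\mathcal G$. By hypothesis (iii), for some $N_0$ the set
$$
\{F\in\mathcal G:\ e_N(F)\to0,\ \ e_N(F)\le\epsilon\text{ for all }N\ge N_0\}
$$
is dense in a ball. We may center that ball at one of its members $F_0$. Thus $e_N(F_0)\to0$ and
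$$
e_N(F)\le\epsilon\quad\text{for all }N\ge N_0,\ F\in\mathcal G\cap\mathcal B(F_0,r). \tag{9}
$$

*Step 3: nearby points with different outputs.* Cover $B$ by finitely many open sets $V_i$, each meeting $B$, on which $F_0$ varies by at most $r/2$. Each $V_i$ contains sets $V_i^+$ and $V_i^-$ of positive measure whose $\zeta$-images are at distance at least $4\eta$.

Let $c_N(x_0)$ be a measurable choice of minimizing phase in $e_N(F_0)$, and put
$$
g_N(x)=\int\rho\big(\Gamma_N(F_0^{[N]}(x_0,x)),\,c_N(x_0)\zeta(x)\big)\,d\mu(x_0).
$$
Then $\int g_N\,d\mu=e_N(F_0)$. Fix $N\ge N_0$ with $e_N(F_0)<\epsilon\min_{i,\pm}\mu(V_i^\pm)$. By Markov's inequality and Fubini's theorem, there are points $b_i^\pm\in V_i^\pm$ such that
$$
g_N(b_i^\pm)\le\epsilon,\qquad F_0^{[N]}(x_0,b_i^\pm)\in Z_N\quad\text{for a.e. }x_0 .
$$

*Step 4: a change that the trajectory does not see.* Take a Rokhlin tower of height $6N$ and measure $3/4$. Either its lower or its upper half, which we call $A$, satisfies $\mu(B\setminus A)\ge\beta/2$. Let $A'$ be the lowest $2N$ levels of $A$. Then $\mu(A')=1/4$, and $x_0\in A'$ implies $x_0,\ldots,x_{N-1}\in A$.

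For $x\in B\setminus A$, take the first $V_i$ containing $x$. Let $\sigma(x)$ be the first of $b_i^+,b_i^-$ for which $|\zeta(\sigma(x))-\zeta(x)|\ge2\eta$. Elsewhere put $\sigma(x)=x$.

The Borel map $F=F_0\circ\sigma$ is within $r/2$ of $F_0$. On $A'\times X$ we have $F^{[N]}(x_0,x)=F_0^{[N]}(x_0,\sigma(x))$, which lies in $Z_N$ a.e. By (9) and Lemma 10(ii), (iii),
$$
\int_{A'}\min_{|c|=1}\int\rho\big(\Gamma_N(F_0^{[N]}(x_0,\sigma(x))),\,c\,\zeta(x)\big)\,d\mu(x)\,d\mu(x_0)\le\epsilon .
$$
Also $\int g_N\circ\sigma\,d\mu\le e_N(F_0)+\epsilon\le2\epsilon$. The triangle inequality gives
$$
\int_{A'}\min_{|c|=1}\int\rho\big(c_N(x_0)\zeta(\sigma(x)),\,c\,\zeta(x)\big)\,d\mu(x)\,d\mu(x_0)\le3\epsilon. \tag{10}
$$

If $|c-c_N(x_0)|\ge\eta$, the inner integrand is at least $\eta$ on $A$. Otherwise it is at least $\eta$ on $B\setminus A$. Both sets have measure at least $\beta/4$. So the left side of (10) is at least $\eta\beta/16=4\epsilon$, a contradiction. ∎

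## 8. Example and discussion

**Computation of the norms.** Let $(\lambda_l,\phi_l)$ be the eigenpairs of the matrix $(k(x_n,x_{n'})/N)$, orthonormal in $L^2(\mu_N)$. Put $b_l=\langle\phi_l,f_\theta\rangle_{\mu_N}$. A Lagrange multiplier gives
$$
w_N^\delta(\theta)=\sum_l\frac{\lambda_l|b_l|^2}{(\lambda_l+\tau)^2},\qquad\text{where }\tau\ge0\text{ solves }\sum_l\frac{\tau^2|b_l|^2}{(\lambda_l+\tau)^2}=\delta^2 .
$$
Beyond the quantities that enter $w_N^0$, each frequency thus requires solving one monotone scalar equation.

**A periodically modulated coin.** Let $T$ be the shift on $X=\{0,1\}^{\mathbb Z}$. Let $\nu$ be the product measure giving the symbol $1$ probability $1/3$ at even sites and $2/3$ at odd sites. Put $\mu=(\nu+T_*\nu)/2$.

The measures $\nu$ and $T_*\nu$ are mixing for $T^2$, and they are mutually singular by the law of large numbers. Hence $\mu$ is ergodic and $\Lambda=\{0,\pi\}$. The eigenfunction $\zeta_\pi$ equals $+1$ on one component and $-1$ on the other. Both values occur with positive measure in every cylinder, so no restriction of $\zeta_\pi$ to a set of full measure is continuous.

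For every admissible kernel, $w_N^0(\pi)\to\infty$, so the interpolation test rejects this eigenfrequency. The shift is Lipschitz in the usual metric, so Theorems 2 and 3 recover both $\pi$ and its eigenfunction. By Theorem 6, however, every scheme fails to recover that eigenfunction through a generic continuous embedding.

The same obstruction occurs for a flow. Take the suspension with roof $1$, sampled at an irrational interval. Its flow eigenfrequencies are $\pi\mathbb Z$, so the sampled map is ergodic. The eigenfunction $(x,t)\mapsto e^{i\pi t}\zeta_\pi(x)$ violates Theorem 6(i).

**Summary.** A fixed tolerance extends the RKHS norm criterion to the whole point spectrum and makes it uniform in frequency. Averaging along stored orbit segments then recovers every eigenfunction of a Hölder system in one limit. These results are asymptotic and assume exact observations. We prove no rate for the eigenfunctions, and the universal horizon $M_*$ grows too slowly for practical use. When a Lipschitz constant $C>1$ is known, the longer horizon $\max\{1,\lfloor\log(1/r)/(2\log C)\rfloor\}$ also satisfies (1).
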